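\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}
\newcommand{\tb}{\bar t}
\newcommand{\qq}{{\bar qq}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title{The Decay $B\to K^*\gamma$ from Light--Cone Sum Rules\\ beyond One Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the corrections of order $\alpha_s^{n+1}\beta_0^n$, for all $n$,
to the light--cone sum rule for the $B\to K^*\gamma$ form factor, which was
known to $O(\alpha_s)$. We include the twist--2 term and the Wandzura--Wilczek
twist--3 term, for arbitrary distribution amplitudes. The two--loop correction
raises the form factor by about 5\%. Applied to the standard one--loop
analysis, it gives $T_1(0)=0.296\pm0.033$,
$B(B\to K^*\gamma)=(3.8\pm0.9)\cdot10^{-5}$ and
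$B(B\to K^*\gamma)/B(B\to X_s\gamma)=(10.7\pm2.6)\%$.
\end{abstract}

The inclusive and exclusive $b\to s\gamma$ decays are now both well measured,
but only the former can be predicted with comparable accuracy. The Standard
Model gives $B(B\to X_s\gamma)=(3.54\pm0.14)\cdot10^{-4}$ for
$E_\gamma>1.6\,$GeV \cite{misiak}. For the exclusive channel Belle~II finds
$B(B^0\to K^{*0}\gamma)=(4.14\pm0.10\pm0.11)\cdot10^{-5}$ \cite{belle}, to be
compared with the prediction $(3.48\pm0.81)\cdot10^{-5}$ \cite{PS}. The
limiting quantity is the form factor $T_1(0)$. Ball \cite{ball93} obtained
$2T_1(0)=0.75\pm0.10$ and a branching ratio of $(6.8\pm2.4)\cdot10^{-5}$ from a
three--point sum rule without radiative corrections. That sum rule was unstable
in the Borel parameter and has been superseded by sum rules on the light--cone
\cite{ABS}. Their one--loop corrections were calculated for twist~2 in
\cite{BB98} and for twist~3 in \cite{BZ}. The update \cite{BSZ} gives
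\begin{equation}\label{eq:BSZ}
T_1(0)=0.282\pm0.031\qquad(\mu=4.8\,\text{GeV}),
\end{equation}
and a joint fit with lattice data at large $q^2$ gives $0.312\pm0.027$. Sum
rules with $B$ meson distribution amplitudes (DAs) \cite{GKvD,gao} also stop at
one loop or below. Terms of order $\alpha_s^2\beta_0$ are, to our knowledge,
available only for pseudoscalar final states. The closest work is that of
Bharucha \cite{bharucha} and of Bharucha and Vel\'asquez \'Alvarez \cite{BV},
who treat the twist--2 term with the asymptotic DA; see also \cite{huang}.

In this letter we obtain these terms for $B\to K^*\gamma$, together with all
higher powers of $\alpha_s\beta_0$. We include the twist--3 term, which makes up
45\% of the tree--level sum rule, and we treat the sum rule for $f_B$ to the
same accuracy. The quantity calculated is the coefficient of the highest power
of the number of light flavours $n_f$ in each order. The subsequent replacement
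$n_f\to-\frac32\beta_0$, with $\beta_0=11-\frac23n_f$, is the usual
approximation to the full higher--order correction \cite{BG,BBB}.

We define the form factor by
\begin{equation}
\la K^*(p,\eta)|\bar s\sigma_{\mu\nu}q^\nu b|B(p_B)\ra
=2i\epsilon_{\mu\nu\rho\sigma}\eta^{*\nu}p_B^\rho p^\sigma\,T_1(q^2),
\qquad q=p_B-p,
\end{equation}
and extract it from the correlation function
\begin{equation}\label{eq:corr}
i\int d^4x\,e^{iqx}\la K^*(p,\eta)|T\,\bar s(x)\Sigma Rb(x)\;
\bar b(0)i\gamma_5d(0)|0\ra,\qquad \Sigma=\slashed e\slashed q .
\end{equation}
Here $R=(1+\gamma_5)/2$, $e$ is the photon polarization and $q^2=eq=0$. We
neglect $m_s$ and $m_{K^*}^2$. Until the numerical analysis we set the pole mass
$m$ of the $b$ quark to one, and we write $\bar u=1-u$ etc.

To find the coefficient functions, replace the meson by an on--shell quark and
antiquark with momenta $p_1$ and $p_2$. We keep their transverse momenta, but
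drop $p_1p_2$, which is of twist~4. Let
\begin{equation}
k=q+p_1,\qquad y=k^2,\qquad z=p_B^2,\qquad D=1-y,\qquad S=(1+\slashed k)/D .
\end{equation}
The matrices $R$ and $\gamma_5$ can be absorbed into the spinors. We shall see
that the amplitude has the form
$\bar\psi_1\Sigma\,[H_\perp+H_\parallel\slashed k]\,\psi_2$, where
$H_\perp=H_\parallel=1/D$ at tree level. The powers of $y$ in $H_i(y,z)$
correspond to operators already present at tree level, and the powers of $z$ to
total derivatives. Hence the $H_i$ are convoluted with the same functions as at
tree level \cite{ABS,BB98}:
\begin{equation}\label{eq:Pi}
\Pi(z)=\int_0^1du\left[f^\perp\phi_\perp(u)H_\perp(uz,z)
+m_{K^*}f^\parallel g(u)H_\parallel(uz,z)\right].
\end{equation}
The invariant amplitude $\Pi$ is normalized so that the $B$ meson contributes
$2f_Bm_B^2T_1(0)/[\overline m_b(m_B^2-z)]$. In terms of the DAs of \cite{BB98},
\begin{equation}\label{eq:g}
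g(u)=\int_0^u dv\,(\phi_\parallel-g_\perp^{(v)})+\frac{g_\perp^{(a)}}4
+u\Big(g_\perp^{(v)}-\frac14\frac{dg_\perp^{(a)}}{du}\Big)
=\int_0^udv\,\frac{\phi_\parallel(v)}{\bar v}.
\end{equation}
The last step uses the Wandzura--Wilczek relations \cite{BB96}. We do not
calculate corrections to the three--particle terms.

For the sum over chains of quark loops we use the standard result
\cite{PMP,BG,BBB}. With $a_s=\alpha_s(\mu)/(4\pi)$ and $\beta=\beta_0a_s$, the
correction to an $\overline{\rm MS}$ renormalized amplitude is the power series
\begin{equation}\label{eq:chain}
\frac{C_F}{\beta_0}\left\{\int_{-\beta}^0d\epsilon\,
\frac{F(\epsilon,0)-F(0,0)}{\epsilon}
+\int_0^\infty dt\,e^{-t/\beta}\,\frac{F(0,t)-F(0,0)}{t}\right\}.
\end{equation}
Here $F(0,t)=t\,e^{\nu t}h(t)$ with $\nu=\frac53+\ln(\mu^2/m^2)$, and
$C_Fa_sh(t)$ is the four--dimensional one--gluon correction with the gluon
denominator replaced by $(-l^2)^{1+t}$. The function $F(\epsilon,0)$ is the
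coefficient of the logarithmic divergence, averaged over angles in
$d=4-2\epsilon$ dimensions and multiplied by
$n(\epsilon)=\Gamma(4-2\epsilon)/[6\Gamma(1+\epsilon)\Gamma^3(2-\epsilon)]$.

The first term of (\ref{eq:chain}) can be removed by a finite renormalization of
each composite operator. The Green functions of the new operators involve
four--dimensional integrals only. We may therefore perform the light--cone
expansion in four dimensions, where $\gamma_5$ poses no problem, and convert the
currents and the twist--2 DAs to $\overline{\rm MS}$ afterwards.

For a local current with Dirac matrix $\Gamma$, the vertex graph gives
$\gamma^\alpha\gamma^\rho\Gamma\gamma_\rho\gamma_\alpha/d$ and the external legs
give $-(d-2)^2\Gamma/d$. For the (pseudo)scalar and the tensor current,
$F(\epsilon,0)$ thus equals
\begin{equation}
\begin{split}
F_S&=2n(\epsilon)\,\frac{3-2\epsilon}{2-\epsilon}
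=3-\frac52\epsilon-\frac{35}{12}\epsilon^2+\dots,\\
F_T&=-2n(\epsilon)\,\frac{1-2\epsilon}{2-\epsilon}
=-1+\frac{13}6\epsilon+\frac34\epsilon^2+\dots
\end{split}
\end{equation}
For the light--ray operators, the Feynman parameter $w$ of the gluon carries an
extra weight $(1-\epsilon)w^{-\epsilon}$. This turns the one--loop evolution
kernel into the known large--$n_f$ kernel (cf.\ \cite{mikhailov,VT})
\begin{equation}\label{eq:V}
{\cal V}_i(u,v)=2n(\epsilon)\left\{\Big(\frac uv\Big)^{1-\epsilon}
\Big[\frac{1-\epsilon}{v-u}+c_i\Big]\theta(v-u)
+(u\to\bar u,\,v\to\bar v)\right\}_+ ,
\end{equation}
with $c_\parallel=(1-\epsilon)^2$ and $c_\perp=\epsilon^2$. Since $f^\perp$
renormalizes like the tensor current, the two terms of (\ref{eq:Pi}) have
\begin{equation}\label{eq:Feps}
F_\perp(\epsilon,0)=F_S-{\cal V}_\perp,\qquad
F_\parallel(\epsilon,0)=F_S+F_T-{\cal V}_\parallel ,
\end{equation}
where ${\cal V}_i$ acts on $\phi_i$ in the tree--level expression.

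We now calculate $h(t)$. Each diagram carries the factor
$-\int d^4l/(i\pi^2)\,(-l^2)^{-1-t}$, and scaleless integrals vanish. Assign the
Feynman parameters $w$, $v$ and $\sigma$ to the gluon, the light antiquark and
the heavy quark. The combined denominator is then always
$\sigma(1-wy-vz)-l^2$, and we need only
\begin{equation}
\begin{split}
G_j(y)&=\frac1t\int_0^1dw\,\frac{w^{j+t}}{\bar w^{\,t}(1-wy)^t},\qquad G\equiv G_0,\\
C_j(y,z)&=\int_0^1dw\int_0^{\bar w}dv\,
\frac{w^t(1-w-v)^{j-1-t}}{(1-wy-vz)^{1+t}},
\end{split}
\end{equation}
for $j=0,1$. We abbreviate $\tb=1-t$, $\kappa=1/(2-t)$ and
$\Omega=\Gamma(1+t)\Gamma(1-2t)/\Gamma(1-t)$, so that $G(1)=\Omega/(t\tb)$. The
four diagrams give
\begin{equation}\label{eq:diagrams}
\begin{array}{ll}
\text{self--energy:}&-\Sigma S\,(4G-2G_1\slashed k-\delta m)\,S,
\qquad\delta m=6\kappa\Omega/t,\\[3pt]
\text{photon vertex:}&(2G'/t)\,\Sigma\slashed kS,\\[3pt]
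B\text{ vertex:}&\Sigma S\,[2G-2(1-z)C_0-2C_1\slashed k],\\[3pt]
\text{box:}&2(C_0-C_1)\,\Sigma\slashed k .
\end{array}
\end{equation}
The first line is immediate, with $\delta m$ the pole mass counterterm. In the
photon vertex, the identities
$\slashed q\Sigma=\Sigma\slashed q=\gamma^\rho\Sigma\gamma_\rho=0$ reduce the
numerator
$\gamma^\alpha(\slashed p_1+\slashed l)\Sigma(\slashed k+\slashed l+1)\gamma_\alpha$
to $2w\Sigma\slashed k$, and the $\sigma$ integral is elementary. With
$c=l-p_2$, the numerator of the $B$ vertex is $4(k+l)\cdot c-2\slashed c$. We
write $2(k+l)\cdot c=[(k+l)^2-1]+c^2+1-z$ and cancel denominators, while
$\slashed c$ becomes $-\sigma\slashed k$.

The chiral--odd part of the box vanishes on the twist--2 projector, because
$\gamma_\alpha\slashed\eta^*\slashed p\gamma^\alpha=0$. With $a=l+p_1$, its
chiral--even numerator is
\begin{equation}
\bar\psi_1\gamma^\alpha\slashed a\Sigma\slashed a\slashed c\gamma_\alpha\psi_2
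=2\bar\psi_1\slashed c\slashed a\Sigma\slashed a\psi_2
=2a^2\,\bar\psi_1\Sigma\slashed a\psi_2
-2\bar\psi_1\slashed p_2\slashed a\Sigma\slashed a\psi_2 .
\end{equation}
After integration the last term is proportional to $p_1p_2$ and drops out. The
other term cancels the $s$ quark propagator. The twist--3 box therefore reduces
to the triangle integrals of the $B$ vertex.

With $e_i=(1+t)_i/i!$, the Taylor series of the integrals are
\begin{equation}\label{eq:series}
G=\Gamma(1-t)\sum_{n\ge0}\frac{\Gamma(n+t)}{(n+1)!}\,e_ny^n,\qquad
C_j=\Gamma(j-t)\sum_{n\ge0}\frac{\Gamma(n+1+t)}{(n+1+j)!}
\sum_{i=0}^ne_iy^iz^{n-i}.
\end{equation}
For $G_1$ the $n$th term of $G$ is multiplied by $(n+1+t)/(n+2)$. Comparing
coefficients, one verifies
\begin{gather}
G_1=\kappa[(1+t)G-DG'],\qquad t(1-z)C_0=\tb zC_1-tG-yG',\label{eq:id1}\\
yDG''+2[1-(1+t)y]G'=t(1+t)G,\label{eq:ode}\\
(z-y)\partial_yC_1=(1+t)C_1-G',\quad\text{i.e.}\quad
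C_1=\int_0^1d\xi\,\xi^tG'(\xi y+\bar\xi z),\label{eq:C1}\\
(1-z)(y\partial_y+z\partial_z)C_1+[2-(1+t)z]C_1=tG+yG'.\label{eq:C2}
\end{gather}
Everything is thus expressed through the single hypergeometric function $G$.
Define
\begin{equation}
\tilde G=\frac{G(y)-G(1)}D,\quad E=\Big(\frac{\tb z}t+1\Big)\frac{C_1}D,\quad
h_0=\kappa\Big[6\tb\,\frac{G-2\tilde G}D+\frac{8\tb}{t}\frac{G'}D+2G'\Big].
\end{equation}
Adding the diagrams (\ref{eq:diagrams}) and using (\ref{eq:id1}), we find
\begin{equation}\label{eq:main}
\begin{split}
h_\perp&=h_0-2E+(2\kappa-4/t)\,G'+6\tb\kappa\,\tilde G+2C_1,\\
h_\parallel&=h_0-2E-2G'/t+2(C_0-C_1).
\end{split}
\end{equation}
Together with (\ref{eq:chain}) and (\ref{eq:Feps}), this is our main result. It
gives the terms of order $\alpha_s^{n+1}\beta_0^n$ in (\ref{eq:Pi}) for every
$n$ and for arbitrary $\phi_\perp$ and $\phi_\parallel$. By (\ref{eq:series}),
the only singularity for $0<t<1$ below threshold is that of $\delta m$ at
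$t=\frac12$. In terms of a short--distance mass, the coefficient functions hence
have no renormalon ambiguity linear in $\Lambda_{\rm QCD}$ in this
approximation.

The sum rule determines the product $f_BT_1$, and much of the radiative
correction cancels on dividing by the sum rule for $f_B$ \cite{BB98,bharucha}.
We therefore need the correlator of two pseudoscalar currents as well. Its
perturbative part is known semi--numerically to $O(\alpha_s^2)$ \cite{CS}, but
the terms required here follow directly from (\ref{eq:diagrams}).

Every cut of the graphs with a heavy self--energy or a gluon exchange crosses
exactly one light--quark line. The phase space of this line is proportional to
$(z-y)dy$. The trace supplies another factor $z-y$ and selects the coefficient
of $\slashed k$, in which the $B$ vertex now counts twice. For the quark
condensate we set $p_2=0$, so that $C_1=G'/(1+t)$. We then take the coefficient
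of the unit matrix, again with two vertices, and add the box graph, which equals
$4C_0$. This gives
\begin{equation}\label{eq:2pt}
\begin{split}
h_\pt&=h_0-4E+4G/D-4G'/t,\\
h_\qq&=h_0-4\Big(\frac1t+\frac1{1+t}\Big)\frac{G'}D
+\Big(2\kappa+\frac4{1+t}\Big)G'+6\tb\kappa\,\tilde G,
\end{split}
\end{equation}
with $F_\pt(\epsilon,0)=2F_S$ and $F_\qq(\epsilon,0)=F_S$. The light--quark
self--energy is added below.

Continuum subtraction requires the spectral densities. For $z>1$ let
\begin{equation}
\omega=z-1,\quad x=1/z,\quad L=\ln\omega,\quad\ell=\ln z,\quad
\la f\ra=\frac1\pi\,{\rm Im}\int_0^{z+i0}dy\,f .
\end{equation}
Put $b=\la G'\ra$, $X=z(tb+zb')$ and $Y=\tb b-\bar xX$. Then (\ref{eq:ode})
becomes $dX=-t(2X+Y)\,dL$ and $dY=tX\,d\ell$. The boundary condition follows
from
\begin{equation}\label{eq:thr}
G'\to-\frac{(1+t)\Omega}{2t\tb}+\frac{\pi D^{-2t}}{\Omega\sin2\pi t}
\qquad(D\to0).
\end{equation}
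With $\varrho=\omega^{-2t}/\Omega$, the solution is
\begin{equation}
X=\varrho\;{}_2F_1(-t,-t;1-2t;-\omega),\qquad Y=t\int_0^\ell X\,d\ell .
\end{equation}
We also define $Z$ by $dZ=-X\,d\ln\bar x$, with $Z\to(\varrho-\Omega)/(2t)$ at
threshold. Multiplying (\ref{eq:ode}) by $y^n$ or $1/D$, integrating by parts
and using (\ref{eq:C1}), we obtain, with $b_n=\la y^nG\ra$,
\begin{gather}
\tb^{\,2}b_0=\omega X+(1+z-1/t)Y,\nonumber\\
(n-t)(n+1-t)\,b_n=n(n-1)\,b_{n-1}+z^n(n\omega b-t\tb b_0),\nonumber\\
\la G/D\ra=\frac{X+Y-2tZ}{t\tb},\qquad
\la G'/D\ra=\frac{(1+t)Z-xX}{\tb},\label{eq:masters}\\
\la\tilde G\ra=\la G/D\ra-G(1),\qquad
\la\tilde G/D\ra=-b/\omega-\la G'/D\ra,\nonumber\\
(n-t)\la(z-y)^nC_1\ra=z^n\bar x\,\omega^{-t}/\tb-\la(z-y)^nG'\ra .\label{eq:Cmom}
\end{gather}

The remaining integral is $I=\la C_1/D\ra$. By (\ref{eq:C1}) and (\ref{eq:C2})
it obeys
\begin{equation}
z(1-z)I'+[\tb-(1+t)z]\,I=t\la G/D\ra-b+\bar x\,\omega^{-t}/\tb .
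\end{equation}
Inserting (\ref{eq:thr}) into (\ref{eq:C1}) gives
$\tb I\to(\chi\varrho-\Omega)/(2t)$ at threshold, where
\begin{equation}
\chi=2t\tb\int_1^\infty\frac{dr}r\int_0^1
\frac{d\xi\,\xi^t}{(\xi r+\bar\xi)^{2t}}
=1-4t^2\sum_{n\ge1}\frac{n!}{(1+t)_n\,n(n+2t)} .
\end{equation}
Hence $I=x(Z+J-\Lambda)/\tb$, with
\begin{equation}\label{eq:J}
J=\Big(\frac z{\omega^2}\Big)^t\left[\frac{\chi-1}{2t\Omega}
+t\int_0^\ell d\ell\,\Big(\frac{\omega^2}z\Big)^tZ\right],\qquad
\Lambda=\omega^{-t}\sum_{n\ge1}\frac{\bar x^n}{n+t}.
\end{equation}
These formulae give the spectral densities for any polynomial DA, exactly in
$t$.

In the two--point function only the cut in $y$ is to be taken; we denote it by
$\la\dots\ra_y$. The branch point of $C_1$ at $z=1$ resides in the term
$-\Gamma(t)\Gamma(1-t)(1-z)^{1-t}z^{t-1}(z-y)^{-1-t}/\tb$, which now contributes
only through its real part at the pole $y=1$. This amounts to dropping the first
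term on the right of (\ref{eq:Cmom}) and replacing $\Lambda$ by
$\pi\cot(\pi t)(z/\omega^2)^t$. Finally, the light--quark self--energy
multiplies a propagator of momentum $c$ by $-2\kappa(-c^2)^{-t}/(t\tb)$. The
remaining loop gives
$2z\,{\rm Im}(zG_1-G)/\pi=2z\kappa\tb(\omega b+tb_0)$.

For the asymptotic DAs, $\phi_\perp=6u\bar u$ and $g=3u^2$, the corrections
relative to the tree--level densities are therefore
\begin{equation}\label{eq:r}
\begin{aligned}
r_\perp&=\la y(z-y)h_\perp\ra/\omega, & r_\parallel&=\la y^2h_\parallel\ra,\\
r_\pt&=\big[\la(z-y)^2h_\pt\ra_y-4\kappa^2z(\omega b/t+b_0)\big]/\omega^2,\qquad
& r_\qq&=\la h_\qq\ra .
\end{aligned}
\end{equation}
The last of these refers to the integrated density, which is a step function at
tree level.

To expand in $t$, let $\lambda_n=-{\rm Li}_n(-\omega)$ and
$\sigma_3=\int_0^\ell\lambda_2\,d\ell$. Iteration of the differential equations
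gives, to the order needed,
\begin{align}
\Omega&=1+2\zeta_2t^2+2\zeta_3t^3,\qquad\chi=1-4\zeta_2t^2+16\zeta_3t^3,\nonumber\\
X&=\varrho\,[1-t^2\lambda_2-2t^3\lambda_3],\qquad
Y=t\varrho\,[\ell+2t\lambda_2+t^2(4\lambda_3-\sigma_3)],\nonumber\\
Z&=(\varrho-\Omega)/(2t)+Y/t+t^2\lambda_3,\\
J&=t\big[\tfrac12\ell^2-L\ell+\lambda_2-2\zeta_2\big]\nonumber\\
&\quad+t^2\big[L^2\ell-\tfrac32L\ell^2+\tfrac16\ell^3+\tfrac12\ell\lambda_2
-2\lambda_3+\tfrac52\sigma_3+4\zeta_2(L-\ell)+8\zeta_3\big].\nonumber
\end{align}
The double poles cancel in (\ref{eq:r}), leaving
$r_i=r_i^{(-1)}/t+r_i^{(0)}+t\,r_i^{(1)}+\dots$. The residues are
$r_i^{(-1)}=3,2,6,3$ for $i=\perp,\parallel,\pt,\qq$, and agree with $F_i(0,0)$
as they must. With $Q=3z^2-2z$ and
\begin{equation}
\begin{split}
W_2&=-L^2+4L\ell-6\lambda_2+4\zeta_2,\\
W_3&=L^3-5L^2\ell+2L\ell^2+(6L-2\ell)\lambda_2+4\lambda_3-4\sigma_3
-12\zeta_2(L-\ell)-16\zeta_3,
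\end{split}
\end{equation}
the one--loop terms are
\begin{align}
r_\perp^{(0)}&=W_2+(4x-12)L+2z(L-\ell)+\tfrac{21}2-3\omega,\nonumber\\
r_\parallel^{(0)}&=W_2+(4x-10)L+Q(L-\ell)+3-\omega(6+z),\label{eq:r0}\\
r_\pt^{(0)}&=4L\ell-8\lambda_2+8\zeta_2+(4x-10)L+4z\ell/\omega+12,\qquad
r_\qq^{(0)}=\tfrac{15}2-6\ell,\nonumber
\end{align}
and the two--loop terms are
\begin{align}
r_\perp^{(1)}={}&W_3+(12-5x-3z)L^2+4(z+x)L\ell+(6/\omega-12-2z-6x)\lambda_2
\nonumber\\
&+(4z+12x-18)\zeta_2+(9z+4x-34)L+(13-6z+15/\omega)\ell
+\tfrac{45}4-\tfrac{13}2\omega,\nonumber\\[3pt]
r_\parallel^{(1)}={}&W_3+(10-5x-\tfrac32Q)L^2+(2Q+4x)L\ell-(14+6x+Q)\lambda_2
\nonumber\\
&+(2Q+12x-16)\zeta_2+(\tfrac{17}2z^2+3z+4x-25)L\nonumber\\
&+(4+6/\omega-z-\tfrac{15}2z^2)\ell+\tfrac72-\omega(7+\tfrac92z),
\label{eq:r1}\\[3pt]
r_\pt^{(1)}={}&-4L^2\ell+2L\ell^2+(8L-2\ell)\lambda_2-6\sigma_3
-16\zeta_2(L-\ell)-24\zeta_3\nonumber\\
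&+(10-4x)L^2+(4x-8-8/\omega)L\ell+(2-8x+20/\omega)\lambda_2+(16x-8)\zeta_2
\nonumber\\
&+(4x-25)L+(13+10/\omega-7/\omega^2)\ell+\tfrac{35}2+7/\omega,\nonumber\\[3pt]
r_\qq^{(1)}={}&12L\ell-18\lambda_2+6\zeta_2-12L+(3+6/\omega)\ell+\tfrac{15}4 .
\nonumber
\end{align}

These results pass several checks. First, the dispersion integrals at $z=0$ must
reproduce the values of (\ref{eq:diagrams}) at $y=z=0$:
\begin{equation}
\begin{split}
\int_0^1dx\,6x\bar x\,r_\perp&=\delta m
=\frac3t+\frac32+\Big(\frac34+6\zeta_2\Big)t+\dots,\\
\int_0^1dx\,3x^2\,r_\parallel&=2\delta m-4\Gamma(t)\Gamma(1-t)
=\frac2t+3+\Big(\frac32+8\zeta_2\Big)t+\dots
\end{split}
\end{equation}
Term--by--term integration of (\ref{eq:r0}) and (\ref{eq:r1}) confirms both
relations. Second, the $O(z)$ poles of $h_\perp$ and $h_\parallel$ are
$(5u-1)z/t$ and $(\frac{14}3u-2)z/t$. These are the values required by
(\ref{eq:Feps}) for arbitrary DAs, which also tests the weight (\ref{eq:g}).

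Third, $r_\pt^{(0)}$ reproduces the known one--loop density \cite{broadhurst}.
For $z\to\infty$ and $\mu^2=p_B^2$, the coefficient of $C_F\beta_0a_s^2$ tends
to $\frac{195}4-6\zeta_2-12\zeta_3$, which is the result for the massless
correlator \cite{GKLS}. Fourth, at threshold $r_\pt$ and $r_\qq$ both split into
the hard matching term $6\kappa\Omega(1-t+t^2)/(t\tb)$ and a static part. The
static parts are, respectively,
\begin{equation}
\omega^{-2t}\Big[\frac3t+\frac{29}2+8\zeta_2
+\Big(\frac{189}4+2\zeta_2-24\zeta_3\Big)t+\dots\Big]
\quad\text{and}\quad\frac{6\varrho}{(1+t)(1-2t)} .
\end{equation}
Inserted into (\ref{eq:chain}), they reproduce the $\alpha_s^2n_f$ terms found
in \cite{CG} and, for the condensate, also the $\alpha_s^3n_f^2$ term. We have
not compared $r_{\perp,\parallel}^{(0)}$ term by term with \cite{BB98,BZ}.

We now restore $m$ and turn to the numerical evaluation. Borel transformation,
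continuum subtraction and division by the sum rule for $f_B$ give
\begin{equation}\label{eq:SR}
T_1(0)=\frac12\,e^{(m_B^2-m^2)[1/M^2-1/(2M_2^2)]}\,
\frac{A_\perp K_\perp+A_\parallel K_\parallel}
{\sqrt{A_\pt K_\pt+A_\qq K_\qq+A_5}}\,,
\end{equation}
where $M^2$ and $M_2^2$ are the Borel parameters of the two sum rules and
\begin{equation}\label{eq:A}
\begin{aligned}
A_\perp&=mf^\perp\!\int_0^{\omega_0}\!d\omega\,\frac{6\omega}{z^3}\,
e^{-\omega m^2/M^2},&
A_\parallel&=m_{K^*}f^\parallel\!\int_0^{\omega_0}\!d\omega\,\frac3{z^3}\,
e^{-\omega m^2/M^2},\\
A_\pt&=\frac{3m^4}{8\pi^2}\int_0^{\omega_0'}\!d\omega\,\frac{\omega^2}z\,
e^{-\omega m^2/M_2^2},\quad&
A_\qq&=-\frac{m^3\la\bar qq\ra}{M_2^2}\int_0^\infty\!d\omega\,
e^{-\omega m^2/M_2^2}.
\end{aligned}
\end{equation}
The continuum thresholds enter through $\omega_0=s_0/m^2-1$ and
$\omega_0'=s_0'/m^2-1$. The mixed condensate is kept at tree level,
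$A_5=-m\la\bar q\sigma gGq\ra\,[1-m^2/(2M_2^2)]/(2M_2^2)$. Writing
$F_i(\epsilon,0)=\sum_nF_{i,n}\epsilon^n$, we have from (\ref{eq:chain})
\begin{equation}
\begin{gathered}
K_i=1+C_Fa_s\,k_i^{(1)}+C_F\beta_0a_s^2\,k_i^{(2)}+\dots,\\
k_i^{(1)}=r_i^{(0)}+\nu r_i^{(-1)}+F_{i,1},\qquad
k_i^{(2)}=r_i^{(1)}+\nu r_i^{(0)}+\tfrac12\nu^2r_i^{(-1)}-\tfrac12F_{i,2}.
\end{gathered}
\end{equation}
Each quantity is normalized to the tree--level density and averaged with the
weight in (\ref{eq:A}). We stop at two loops, the order to which the value
$m=4.8\,$GeV refers \cite{bharucha}.

We use $\mu=2.2\,$GeV, $\alpha_s=0.29$, $\beta_0=25/3$, $m_B=5.28\,$GeV and
$m_{K^*}=0.894\,$GeV. The decay constants are $f^\parallel=0.204\,$GeV and
$f^\perp(\mu)=0.144\,$GeV \cite{BSZ}, and the condensates are
$\la\bar qq\ra=-0.020\,\text{GeV}^3$ and
$\la\bar q\sigma gGq\ra=-0.011\,\text{GeV}^5$. For the sum rule parameters we
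take the typical values $s_0=35$, $M^2=10.5$, $s_0'=34.2$ and $M_2^2=4.1$, all
in GeV$^2$. The one--dimensional integrals were evaluated by hand, interpolating
the smooth coefficient of each power of $L$ by a polynomial. The results are
listed in Table~\ref{tab:1}.

\begin{table}[h]
\centering
\begin{tabular}{c|c|rr|rr|rr}
$i$&$A_i$&$r^{(0)}$&$r^{(1)}$&$F_1$&$F_2$&$k^{(1)}$&$k^{(2)}$\\ \hline
$\perp$&$0.128\,\text{GeV}^2$&19.6&63.1&$-3.4$&$-2.1$&16.6&66.3\\
$\parallel$&$0.104\,\text{GeV}^2$&10.6&38.7&$-0.4$&$-2.1$&10.5&40.9\\
$\pt$&$0.090\,\text{GeV}^4$&35.3&118.5&$-5.0$&$-5.8$&30.9&125.2\\
$\qq$&$0.096\,\text{GeV}^4$&6.6&41.8&$-2.5$&$-2.9$&4.4&44.0
\end{tabular}
\caption{Tree--level integrals and averaged radiative corrections for
asymptotic DAs at $\mu=2.2\,$GeV.}\label{tab:1}
\end{table}

At tree level, one loop and two loops, the numerator of (\ref{eq:SR}) is
$0.232$, $0.331$ and $0.406\,\text{GeV}^2$. The radicand is $0.174$, $0.273$ and
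$0.365\,\text{GeV}^4$. Thus, for asymptotic DAs,
\begin{equation}\label{eq:orders}
T_1(0,\mu=2.2\,\text{GeV})=0.244\ \to\ 0.278\ \to\ 0.295 .
\end{equation}
The two--loop corrections to the separate sum rules are large, and they do not
cancel completely. They raise the form factor by 6.2\%, or by 5.4\% if the ratio
(\ref{eq:SR}) is linearized in the corrections. The shift remains 6\% at
$\mu=1.5$ and $3\,$GeV. Over the same range the one--loop result, evolved to a
common scale, moves by only $\pm2\%$, so that scale variation underestimates the
effect. The $\beta_0$ terms alone do not reduce this residual scale dependence.

The form factor (\ref{eq:BSZ}) refers to $\mu=m$. With
$\lambda=\ln(m^2/\mu^2)$, the evolution factor that follows from $F_T$ is
\begin{equation}
1-C_Fa_s\lambda-C_F\beta_0a_s^2\Big(\frac{13}6\lambda-\frac{\lambda^2}2\Big)
=1-0.048-0.013 .
\end{equation}
The net two--loop correction to $T_1(0,m)$ is then a factor $1.048$. Our
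one--loop value becomes $0.265$, or 94\% of (\ref{eq:BSZ}), which in addition
contains Gegenbauer moments, quark mass corrections and higher twists. We apply
the same factor to the complete one--loop result. To allow for this step, for
the choice of parameters and for the two--loop terms without $\beta_0$, we
assign half of the shift as its error. This error is an estimate. The shift is
quoted at fixed pole mass; raising $m$ by $100\,$MeV lowers (\ref{eq:SR}) by
about 1\%. We obtain
\begin{equation}
T_1(0,m)=0.296\pm0.033 .
\end{equation}
The correction removes about half of the difference between (\ref{eq:BSZ}) and
the fit that includes lattice data.

The decay amplitude is proportional to $T_1(0)$ up to spectator effects of a few
percent. Rescaling the prediction of \cite{PS}, which includes the four--quark
and chromomagnetic operators, we find
\begin{equation}
B(B\to K^*\gamma)=(3.8\pm0.9)\cdot10^{-5}
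\end{equation}
for both charge states. The central value is 10\% higher than at one loop and
closer to the Belle~II measurement. Dividing by the inclusive prediction
\cite{misiak}, with the errors treated as independent, gives
\begin{equation}
\frac{B(B\to K^*\gamma)}{B(B\to X_s\gamma)}=(10.7\pm2.6)\% .
\end{equation}
The measured ratio is about 12\% \cite{misiak,belle}, while the three--point sum
rule gave $(20\pm6)\%$ \cite{ball93}.

In conclusion, the two leading terms of the light--cone sum rule for
$B\to K^*\gamma$ are now known to all orders in $\alpha_s\beta_0$. The first new
order increases the rate by more than twice its experimental error. The total
theoretical error has not become smaller, since it is dominated by the hadronic
input and by quark--hadron duality. As the DAs become better known,
Eq.~(\ref{eq:main}) and Eqs.~(\ref{eq:masters})--(\ref{eq:J}) allow their
Gegenbauer moments to be included at the same order without further loop
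calculations. The two--loop terms that are not proportional to $\beta_0$ remain
unknown.

\begin{thebibliography}{99}
\bibitem{misiak} M. Misiak {\it et al.}, arXiv:2608.29863.
\bibitem{belle} Belle II Collaboration, arXiv:2411.10127.
\bibitem{PS} A. Paul and D.M. Straub, arXiv:1608.02556.
\bibitem{ball93} P. Ball, arXiv:hep-ph/9308244.
\bibitem{ABS} A. Ali, V.M. Braun and H. Simma, Z. Phys. C {\bf 63}, 437 (1994).
\bibitem{BB98} P. Ball and V.M. Braun, arXiv:hep-ph/9805422.
\bibitem{BZ} P. Ball and R. Zwicky, arXiv:hep-ph/0412079.
\bibitem{BSZ} A. Bharucha, D.M. Straub and R. Zwicky, arXiv:1503.05534.
\bibitem{GKvD} N. Gubernari, A. Kokulu and D. van Dyk, arXiv:1811.00983.
\bibitem{gao} J. Gao, C.-D. L\"u, Y.-L. Shen, Y.-M. Wang and Y.-B. Wei,
arXiv:1907.11092.
\bibitem{bharucha} A. Bharucha, arXiv:1203.1359.
\bibitem{BV} A. Bharucha and E. Vel\'asquez \'Alvarez, arXiv:2612.22882.
\bibitem{huang} Y.-K. Huang, D.-H. Li, C.-D. L\"u, B.-X. Shi and H.-X. Yu,
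arXiv:2512.18866.
\bibitem{BG} D.J. Broadhurst and A.G. Grozin, arXiv:hep-ph/9410240.
\bibitem{BBB} M. Beneke and V.M. Braun, arXiv:hep-ph/9411229;
P. Ball, M. Beneke and V.M. Braun, arXiv:hep-ph/9502300.
\bibitem{BB96} P. Ball and V.M. Braun, Phys. Rev. D {\bf 54}, 2182 (1996).
\bibitem{PMP} A. Palanques--Mestre and P. Pascual, Commun. Math. Phys.
{\bf 95}, 277 (1984); D.J. Broadhurst, Z. Phys. C {\bf 58}, 339 (1993).
\bibitem{mikhailov} S.V. Mikhailov, arXiv:hep-ph/9804263;
P. Gosdzinsky and N. Kivel, Nucl. Phys. B {\bf 521}, 274 (1998).
\bibitem{VT} S. Van Thurenhout, arXiv:2204.02140;
S. Van Thurenhout and S. Moch, arXiv:2206.04517.
\bibitem{CS} K.G. Chetyrkin and M. Steinhauser, Eur. Phys. J. C {\bf 21}, 319
(2001).
\bibitem{broadhurst} D.J. Broadhurst, Phys. Lett. B {\bf 101}, 423 (1981).
\bibitem{GKLS} S.G. Gorishny, A.L. Kataev, S.A. Larin and L.R. Surguladze,
Mod. Phys. Lett. A {\bf 5}, 2703 (1990).
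\bibitem{CG} K.G. Chetyrkin and A.G. Grozin, arXiv:2111.14571, Eqs.~(35) and
(37).
\end{thebibliography}

\end{document}
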